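\documentclass{amsart}
\usepackage{amssymb}
\usepackage[english]{babel}

\def\Z{\mathbb{Z}}
\def\Kmn{K_{m\times n}}
\def\B{\mathcal{B}}
\def\G{\Gamma}

\newtheorem{defini}{Definition}[section]
\newtheorem{prop}[defini]{Proposition}
\newtheorem{lem}[defini]{Lemma}
\newtheorem{thm}[defini]{Theorem}

\theoremstyle{definition}
\newtheorem{ex}[defini]{Example}

\begin{document}

\title[Cyclic and symmetric HCS: a short proof]{Cyclic and symmetric
hamiltonian cycle systems \\ with an even number of parts: \\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A hamiltonian cycle system (HCS) of the complete multipartite graph $\Kmn$ is
\emph{cyclic} if some cyclic permutation of the $mn$ vertices permutes its
cycles, and \emph{symmetric} if some fixed-point-free automorphism of order $n$
fixes each of them. In 2015 Merola, Pasotti and Pellegrini determined, for $m$
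even, when a HCS with both properties exists. Their proof combines four
constructions, an arithmetic argument, and earlier results on the case $n=2$.
We give a short, self-contained proof of their theorem, in which a single
construction serves for all the admissible values of $m$ and $n$.
\end{abstract}

\maketitle

\section{Introduction}

We write $K_v$ for the complete graph of order $v$, and $\Kmn$ for the complete
multipartite graph having $m\geq 2$ parts with $n\geq 1$ vertices each. Thus
$K_{m\times 1}=K_m$, and $K_{m\times 2}$ is the cocktail party graph. A
\emph{hamiltonian cycle system} (HCS) of a graph $\G$ of order $v$ is a set $\B$
of hamiltonian cycles such that each edge of $\G$ lies in exactly one of them.
It is \emph{cyclic} if the vertices can be labelled by $\Z_v$ in such a way that
$C+1\in\B$ whenever $C\in\B$. A HCS of $\Kmn$ is \emph{$\phi_n$-symmetric} if all
its cycles are fixed by a fixed-point-free automorphism $\phi_n$ of order $n$; in
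our systems $\phi_n$ will be the translation $x\mapsto x+m$ of $\Z_{mn}$.

Laskar and Auerbach \cite{LA} showed that $\Kmn$ has a HCS precisely when its
degree $(m-1)n$ is even. The orders admitting a cyclic HCS were found by Buratti
and Del Fra \cite{BDF} for the complete graph, and by Jordon and Morris \cite{JM}
for the cocktail party graph. Symmetric systems of these two graphs were studied
in \cite{AKN,BS}, and those of $\Kmn$ by Schroeder \cite{S}. Buratti and Merola
\cite{BM} asked for both properties at once, and settled the case $n=2$. For an
odd number of parts we refer to \cite{AS,PP}. This note is devoted to a new proof
of the following result.

\begin{thm}[Merola, Pasotti, Pellegrini \cite{MPP}]\label{th:main}
For $m$ even, the graph $\Kmn$ admits a HCS which is both cyclic and
$\phi_n$-symmetric exactly when
\begin{itemize}
\item $n\equiv 0\pmod 4$, or
\item $m\equiv n\equiv 2\pmod 4$.
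\end{itemize}
\end{thm}

The only earlier proof known to us is the one in \cite{MPP}. It has a
construction for $m=2$; two for $n\equiv 0\pmod 4$, according to whether or not
$m$ is a power of $2$; and one for $m\equiv n\equiv 2\pmod 4$, which involves
seven families of cycles and two lemmas locating a unit of $\Z_{mn}$ in an
arithmetic progression. The case $n=2$ is quoted from \cite{BM,JM}.

Our plan is to split the odd edge lengths into pairs $\{z-1,z+1\}$, and then to
let some of the pairs absorb all the even lengths. Most of the ingredients are
known. The zigzag paths we use go back to Walecki (see \cite{A}). The cycles
arising from the pairs are used in \cite{MPP}, and so are cycles with many even
lengths and only two odd ones. For $n=2$ our system consists of one zigzag and of
pairs; we believe it to be essentially that of \cite{JM}, and claim no novelty
for it. The new point is Lemma \ref{lem:paths}(c): for every even $m$, two zigzags
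can be joined by two \emph{consecutive} odd lengths. Such a cycle takes the place
of one pair and leaves the others untouched. This is why the odd part of $m$
plays no role, no unit has to be searched for, and $m=2$ and $n=2$ are not
special cases.

Section \ref{se:prel} sets up the difference method. The necessity in Theorem
\ref{th:main} is Proposition \ref{prop:ne} of Section \ref{se:ne}, and the
sufficiency is Theorem \ref{thm:ex} of Section \ref{se:ex}. No result from the
literature is used in the proofs.

\section{Preliminaries}\label{se:prel}

In this section $m$ and $n$ are even. Here and in the sequel we put
$$m=2q,\qquad n=2h,\qquad v=mn=4qh.$$
We take $\Z_v$ as the vertex set of $\Kmn$, and the cosets of $m\Z_v$ as its
parts. Since $v/2=hm$ is a multiple of $m$, each edge can be written in a unique
way as $[x,x+d]$, with $x\in\Z_v$ and with $d$ in the set of integers
$$D=\{d \mid 0<d<v/2,\ m\nmid d\}.$$
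We call $d$ the \emph{length} of the edge. The $v$ edges of a given length form
one orbit under translation. The set $D$ consists of the $qh$ odd numbers
$1,3,\ldots,v/2-1$ together with the $h$ disjoint sets of even numbers
$$E_k=\{km+2,\ km+4,\ \ldots,\ km+m-2\},\qquad 0\leq k<h,$$
which are empty if $m=2$.

The next definition and lemma are a form of Buratti's method of partial
differences (see, for instance, \cite{BDF,MPP}).

\begin{defini}
Let $r$ be a divisor of $m$. A sequence of integers $[c_0,c_1,\ldots,c_r]$ is a
\emph{base path} if
\begin{itemize}
\item $c_0,\ldots,c_{r-1}$ are distinct modulo $r$, and $\gcd(c_r-c_0,v)=r$;
\item the $r$ lengths $|c_i-c_{i-1}|$ are distinct elements of $D$.
\end{itemize}
A subset of $D$ is \emph{good} if it is the set of lengths of a base path.
\end{defini}

\begin{lem}\label{lem:base}
If $D$ can be partitioned into good sets, then $\Kmn$ has a cyclic and
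$\phi_n$-symmetric HCS.
\end{lem}

\begin{proof}
Let $P=[c_0,\ldots,c_r]$ be a base path with set of lengths $L$. The element
$x=c_r-c_0$ generates $r\Z_v$, and $c_0,\ldots,c_{r-1}$ represent the cosets of
this subgroup. Hence $P,\,P+x,\,\ldots,\,P+(v/r-1)x$ link up into a hamiltonian
cycle $C$ which is fixed by $r\Z_v$. The cycles $C,C+1,\ldots,C+r-1$ are therefore
permuted by the translations, and each is fixed by $\phi_n$ because $r$ divides
$m$. Together they are made of the $v$ translates of $P$, so they cover once every
edge with length in $L$, and no other edge. Doing this for each set of the
partition gives the required system.
\end{proof}

\begin{ex}
For $K_{4\times 4}$ we have $D=\{1,2,3,5,6,7\}$. The base paths $[0,2,-1,5,4]$
and $[0,7,2]$ have sets of lengths $\{1,2,3,6\}$ and $\{5,7\}$. They give the
cycles
\begin{align*}
C&=(0,2,15,5,4,6,3,9,8,10,7,13,12,14,11,1),\\
C'&=(0,7,2,9,4,11,6,13,8,15,10,1,12,3,14,5),
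\end{align*}
and $\{C,C+1,C+2,C+3,C',C'+1\}$ is a cyclic and $\phi_4$-symmetric HCS.
\end{ex}

\section{A non-existence result}\label{se:ne}

The necessity follows from a parity count, which does not require the system to
be symmetric. The argument is due to Buratti and Rinaldi \cite{BR} and was
carried over to $\Kmn$ in \cite{MPP}; we give only what is needed for hamiltonian
cycles.

\begin{prop}\label{prop:ne}
Let $m$ be even and suppose that $\Kmn$ has a cyclic HCS. Then
$n\equiv 0\pmod 4$ or $m\equiv n\equiv 2\pmod 4$.
\end{prop}

\begin{proof}
Let $\B$ be such a system. The degree $(m-1)n$ equals $2|\B|$, so $n$ is even and
$|\B|=(m-1)h$. The translations of $\Z_v$ are automorphisms of the graph and
permute its parts. Hence the part containing $0$ is a subgroup, necessarily
$m\Z_v$, and we are in the setting of Section \ref{se:prel}.

Take $C=(c_0,\ldots,c_{v-1})\in\B$, let $L(C)$ be the set of lengths of its
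edges, and let $r$ be the size of its orbit, so that its stabilizer is $r\Z_v$. A
nonzero translation fixes no vertex and no edge, so it cannot act on $C$ as a
reflection. Thus $r\Z_v$ acts on $C$ by rotations, and it has a generator $x$
such that $c_{i+r}=c_i+x$ for all $i$ (subscripts modulo $v$). If two edges of $C$
have the same length, then one is the translate of the other by some $g$; the
cycles $C$ and $C+g$ share an edge, so they coincide and $g\in r\Z_v$. It follows
that each element of $L(C)$ is the length of exactly one of the edges
$[c_{i-1},c_i]$, $1\leq i\leq r$. As $v$ is even, the elements of $\Z_v$ have a
well-defined parity, and a generator of $r\Z_v$ has the parity of $r$. Therefore
$$\sum_{d\in L(C)}d\ \equiv\ \sum_{i=1}^r(c_i-c_{i-1})\ =\ x\ \equiv\ r \pmod 2.$$

The orbit of $C$ covers all the edges with length in $L(C)$. So, as $C$ runs
through representatives of the orbits on $\B$, the sets $L(C)$ partition $D$.
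Adding up the corresponding congruences we find
$$qh\ \equiv\ \sum_{d\in D}d\ \equiv\ |\B|\ \equiv\ h\pmod 2.$$
Hence either $h$ is even, or $h$ and $q$ are both odd.
\end{proof}

\section{Existence of cyclic and symmetric HCS}\label{se:ex}

Let $m$ and $n$ be even. For $0\leq k<h$ consider the zigzag with $q$ terms
$$W_k=[0,\ km+m-2,\ 2,\ km+m-4,\ 4,\ \ldots],$$
whose $i$-th term, for $0\leq i<q$, is $i$ if $i$ is even and $km+m-1-i$ if $i$ is
odd. Modulo $m$, the terms of even index give the even numbers from $0$ to $q-1$,
and those of odd index give the even numbers from $q$ to $m-2$. So
\emph{$W_k$ meets each even class modulo $m$ exactly once}. Its lengths are the
numbers $km+m-2i$ with $0<i<q$, that is, the elements of $E_k$. Its last term is
$$w_k=\begin{cases} q-1 & \text{if $q$ is odd,}\\
km+q & \text{if $q$ is even.}\end{cases}$$
For $0<k<h$ we also define an even number $z_k$, with $0<z_k<v/2$, by
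$$z_k=\begin{cases} km & \text{if $q$ is odd,}\\
km-q & \text{if $q$ is even.}\end{cases}$$

\begin{lem}\label{lem:paths}
The following sets are good:
\begin{itemize}
\item[(a)] $\{1\}$ and $\{v/2-1\}$;
\item[(b)] $\{z-1,z+1\}$, for $z$ even and $0<z<v/2$;
\item[(c)] $\{z_k-1,z_k+1\}\cup E_{k-1}\cup E_k$, for $0<k<h$;
\item[(d)] $\{1\}\cup E_0$, if $q$ is odd.
\end{itemize}
\end{lem}

\begin{proof}
(a) Take $[0,1]$ and $[0,v/2-1]$, with $r=1$. Note that $v/2-1$ is coprime to
$v$, being odd and coprime to $v/2$.

(b) Take $[0,z+1,2]$, with $r=2$.

(c) Traverse $W_{k-1}$, make a step $s$, traverse the translate of $W_k$ starting
at the point reached, and make a last step $1-z_k$. Here $s=z_k+1$ if $q$ is odd,
and $s=-(z_k+1)$ if $q$ is even. This path has the required lengths. Since $s$ is
odd, the first zigzag meets each even class modulo $m$ once, and the second each
odd class once. The path starts at $0$ and ends at
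$$w_{k-1}+w_k+s+1-z_k=
\begin{cases}
2(q-1)+2=m & \text{if $q$ is odd,}\\
2km-2z_k=m & \text{if $q$ is even.}
\end{cases}$$
So it is a base path with $r=m$.

(d) The terms of $W_0$ are $0,2,\ldots,2q-2$ in some order, and these are distinct
modulo the odd number $q$. The last term is $q-1$, so appending $q$ gives a base
path with $r=q$ and with the one further length $1$.
\end{proof}

\begin{thm}\label{thm:ex}
Let $m$ be even. If $n\equiv 0\pmod 4$ or $m\equiv n\equiv 2\pmod 4$, then $\Kmn$
has a cyclic and $\phi_n$-symmetric HCS.
\end{thm}

\begin{proof}
By assumption, $q$ is odd whenever $h$ is odd. Set
$$\begin{array}{lll}
J=\{1,3,\ldots,h-1\}, & e=z_1 & \text{if $h$ is even,}\\[2pt]
J=\{2,4,\ldots,h-1\}, & e=0   & \text{if $h$ is odd,}
\end{array}$$
where $J$ is empty for $h=1$. Since $4$ divides $2m$, in both cases the numbers
$z_k$ with $k\in J$ are congruent to $e$ modulo $4$; they are clearly distinct.

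The pairs $\{z-1,z+1\}$ with $z\equiv e\pmod 4$ and $0<z<v/2$ are disjoint, and
they contain all the odd elements of $D$ except possibly $1$ and $v/2-1$. Taking
the missing elements as singletons, we get a partition of the odd elements of $D$
into sets of types (a) and (b) of Lemma \ref{lem:paths}. If $h$ is odd, then $e=0$
and $\{1\}$ is one of these sets.

Now, for each $k\in J$, add $E_{k-1}\cup E_k$ to the pair $\{z_k-1,z_k+1\}$; if
$h$ is odd, also add $E_0$ to the singleton $\{1\}$. The enlarged sets are of
types (c) and (d), and each of $E_0,\ldots,E_{h-1}$ has been used exactly once.
Thus $D$ is partitioned into good sets, and Lemma \ref{lem:base} applies.
\end{proof}

Together with Proposition \ref{prop:ne}, this proves Theorem \ref{th:main}.

\begin{ex}
For $K_{8\times 4}$ we have $q=4$, $h=2$, $J=\{1\}$ and $e=z_1=4$. The odd lengths
are split into $\{1\}$, $\{3,5\}$, $\{7,9\}$, $\{11,13\}$, $\{15\}$, and the pair
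$\{3,5\}$ absorbs $E_0=\{2,4,6\}$ and $E_1=\{10,12,14\}$. The base paths are
$$[0,1],\quad [0,6,2,4,-1,13,1,11,8],\quad [0,9,2],\quad [0,13,2],\quad [0,15],$$
and they yield $1+8+2+2+1=14$ cycles.

\smallskip
For $K_{10\times 6}$ we have $q=5$, $h=3$, $J=\{2\}$, $e=0$ and $z_2=20$. The
singleton $\{1\}$ absorbs $E_0$, and the pair $\{19,21\}$ absorbs $E_1$ and $E_2$.
The corresponding base paths are
$$[0,8,2,6,4,5],\qquad [0,18,2,16,4,25,53,27,51,29,10].$$
With the six paths $[0,z+1,2]$, $z\in\{4,8,12,16,24,28\}$, they yield the
$5+10+12=27$ cycles of a cyclic and $\phi_6$-symmetric HCS.
\end{ex}

\end{document}
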